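# Projected witnesses and the copy complexity of testing for magic in mixed quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state of $n$ qubits has *magic* if it is not a mixture of stabiliser states. We determine how many copies of an unknown mixed state are needed to decide whether it has no magic or is $\varepsilon$-far in trace norm from every state without magic. Up to universal constants, the answer is
$$\min\{n^2 2^n/\varepsilon^4,\ 4^n/\varepsilon^2\}.$$
At constant accuracy this is nearly the square root of the cost of tomography, which was the best upper bound previously known to us. If each copy is measured in an independent Haar-random basis, the answer is larger by a factor of order $2^n$. Adaptive single-copy measurements can save at most a factor $2^{O(\sqrt n)}$ on the latter rate. Our tests use the principle behind the Projected Covariance Measure of Lundborg, Kim, Shah and Samworth: one part of the sample supplies a direction, through the residual from a projection onto the null model, and an independent part is tested along it.

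## 1 Introduction

Clifford circuits acting on stabiliser states can be simulated efficiently on a classical computer (Aaronson and Gottesman, 2004), but they become universal when supplied with suitable other states (Bravyi and Kitaev, 2005). Since laboratory states are noisy, the relevant boundary is that of the *stabiliser polytope* $\mathcal S_n$, the convex hull of the pure $n$-qubit stabiliser states. States outside it are said to have magic (Veitch et al., 2014; Howard and Campbell, 2017).

Suppose that we receive $N$ copies of an unknown state $\rho$ of dimension $D=2^n$. We wish to test
$$H_0:\rho\in\mathcal S_n\qquad\text{against}\qquad H_1:\operatorname{dist}(\rho,\mathcal S_n):=\min_{\tau\in\mathcal S_n}\|\rho-\tau\|_1\ge\varepsilon,$$
with both error probabilities at most $1/3$. We consider the least such $N$ in three models.

- $N_{\rm coll}$: any joint measurement of $\rho^{\otimes N}$ is allowed.
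- $N_{\rm ad}$: copies are measured one at a time, and each measurement may depend on earlier outcomes.
- $N_{\rm sh}$: each copy is measured in an independent Haar-random basis. We call this the *shadow* model, after Huang et al. (2020).

Clearly $N_{\rm coll}\le N_{\rm ad}\le N_{\rm sh}$.

For pure states, stabiliser testing was raised by Montanaro and de Wolf (2016), and Gross et al. (2021) showed that its cost does not grow with $n$. The mixed-state problem is much less well understood. Measuring a fixed *witness*, that is, an observable whose mean separates a particular state from $\mathcal S_n$, detects only the alternatives for which it was designed. Estimating all of $\rho$ detects every alternative, but costs $O(D^2/\varepsilon^2)$ copies with collective measurements (O'Donnell and Wright, 2016) and $O(D^3/\varepsilon^2)$ with shadows. We know of no better upper bound in the literature for any of the three models.

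### 1.1 Approach and main results

Define
$$R(n,\varepsilon):=\min\Bigl\{\frac{n^2D}{\varepsilon^4},\ \frac{D^2}{\varepsilon^2}\Bigr\}.$$

**Theorem 1.** *There are universal constants $\varepsilon_0,C>0$ such that, for all $n\ge1$ and $0<\varepsilon\le\varepsilon_0$,*
$$N_{\rm coll}\asymp R(n,\varepsilon),\qquad N_{\rm sh}\asymp D\,R(n,\varepsilon),\qquad 2^{-C\sqrt n}D\,R(n,\varepsilon)\lesssim N_{\rm ad}\lesssim D\,R(n,\varepsilon).$$

The first two statements settle their models up to constants. They show that testing is cheaper than tomography until $\varepsilon$ falls to order $n2^{-n/2}$. The third statement identifies the exponential rate, but leaves a gap of $2^{O(\sqrt n)}$.

Our starting point is the Projected Covariance Measure (PCM) of Lundborg et al. (2024), a test of conditional mean independence. The PCM replaces a squared distance from the null by a linear functional whose direction is learnt on separate data. Three of its features carry over to our problem.

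- **The direction is a residual.** It is the difference between an unrestricted fit and a fit under the null.
- **The direction need not be consistent.** Here its correlation with the ideal direction may be exponentially small.
- **The residual can be weighted by an inverse variance.** For the PCM this affects constants. For collective measurements we need it to obtain the rate.

Section 2 describes the basic test, and Section 3 analyses it in the shadow model. Section 4 develops the weighted version for collective measurements, which also requires a new estimator. Section 5 gives the lower bounds, and Section 6 lists remaining questions. Proofs and auxiliary lemmas are in Sections S1 and S2.

### 1.2 Related literature

Bansal et al. (2024) show that testing the magic of mixed states requires superpolynomially many copies. Haug and Tarabunga (2025) give efficient tests for states of low entropy. Iyer and Liang (2024) allow mixed inputs, but test proximity to a single pure stabiliser state.

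For the analogous problem of separability, Montanaro and de Wolf (2016) and Bădescu and O'Donnell (2019) obtain lower bounds by reduction from testing whether $\rho=I/D$. That task costs $\Theta(D/\varepsilon^2)$ copies collectively (O'Donnell and Wright, 2015) and $\Theta(D^{3/2}/\varepsilon^2)$ with single-copy measurements (Chen et al., 2022). Such a reduction therefore cannot yield Theorem 1.

Sample splitting for testing goes back at least to Cox (1975), and Kim and Ramdas (2024) apply it to degenerate quadratic statistics. Witnesses formed from a nearest point in Hilbert–Schmidt norm appear in Bertlmann et al. (2002). Learning under the null in $\chi^2$-distance and then testing the fit is the method of Acharya et al. (2015). The final observable in Section 4 is a split-sample form of the quantum $\chi^2$ observable of Bădescu et al. (2019).

Our estimator uses the integral form of the pretty good measurement (Beigi and Tomamichel, 2023), and its analysis is close to the recovery inequalities of Sutter et al. (2017). Pretty good measurements have recently been applied to shadow tomography by Jeronimo et al. (2026) and Grewal et al. (2026). The nearest argument to ours is that of Chen et al. (2026, Appendix A), who combine a minimax theorem with an information chain rule to select the best of many observables. We use these ingredients to estimate a whole state in a weighted norm.

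The lower bounds combine Lindeberg replacement with moment matching (Lepski et al., 1999) on a geometric grid (Raskhodnikova et al., 2009). Martingale analysis of adaptive measurements is used by Chen et al. (2022). The connection between stabiliser moments and self-dual codes is developed by Gross et al. (2021).

### 1.3 Notation

A state is a positive semidefinite matrix of trace one. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{\rm op}$ for the trace, Hilbert–Schmidt and operator norms, and set $0/0:=0$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are universal.

Our upper bounds hold for any polytope $K=\operatorname{conv}\{\theta_1,\dots,\theta_M\}$ of states. We put $H:=1+\log M$. For $K=\mathcal S_n$ we have $M=2^n\prod_{j=1}^n(2^j+1)$ (Aaronson and Gottesman, 2004), so $H\asymp n^2$.

For positive definite $\sigma$ and Hermitian $A,B$, define
$$\mathcal L_\sigma(A):=2\int_0^\infty e^{-u\sigma}Ae^{-u\sigma}\,du,\qquad \langle A,B\rangle_\sigma:=\operatorname{tr}\{A\mathcal L_\sigma(B)\}.$$
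This is the Bures $\chi^2$ inner product. Lemma S1 records the properties of its norm $\|\cdot\|_\sigma$ that we need.

## 2 The projected witness test

### 2.1 Motivation

Let $h_K(W):=\max_{\tau\in K}\operatorname{tr}(W\tau)$. A state $\rho$ lies in $K$ if and only if $\operatorname{tr}(W\rho)\le h_K(W)$ for every Hermitian $W$. An oracle would take $W=\rho-\tau^*$, where $\tau^*$ is the Hilbert–Schmidt projection of $\rho$ onto $K$. The inequality then fails by $\|\rho-\tau^*\|_2^2\ge\varepsilon^2/D$ under the alternative.

In the shadow model, a copy yields a unit vector $v$ with density $D\,v^\dagger\rho v$ relative to the uniform measure. The other basis vectors carry no further information. From $N$ outcomes we form the unbiased estimator
$$\widetilde\rho:=\frac1N\sum_{i=1}^N\{(D+1)v_iv_i^\dagger-I\}.\tag{1}$$
Its squared Hilbert–Schmidt error is of order $D^2/N$, which exceeds the signal until $N$ reaches the cost of tomography.

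However, when $\widetilde\rho$ replaces $\rho$ in the oracle's construction, the error affects the margin only through its inner products with $\rho$ and the vertices of $K$. These are of order $\sqrt{H/N}$. The rest of the error merely lengthens the witness, and a fresh sample can absorb the resulting variance.

### 2.2 The algorithm

**Algorithm 1.** *Input:* $2N$ shadow outcomes, a polytope $K$ and a level $\alpha\in(0,1)$.

1. Compute (1) on the two halves of the data, giving $\widetilde\rho_1$ and $\widetilde\rho_2$.
2. Let $\widehat\tau$ minimise $\|\widetilde\rho_1-\tau\|_2$ over $\tau\in K$, and set $W:=\widetilde\rho_1-\widehat\tau$.
3. Compute
$$T:=\frac{\sqrt N\,\{\operatorname{tr}(W\widetilde\rho_2)-h_K(W)\}}{\sqrt3\,\|W\|_2}.$$
4. Reject if $T>\alpha^{-1/2}$.

The statistic is unchanged by positive rescaling of $W$. As with the PCM, it therefore does not matter that the oracle's direction vanishes under the null.

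## 3 Shadow measurements

**Theorem 2.** *Algorithm 1 has the following properties.*

*(a) For every $N$ and every $\rho\in K$, it rejects with probability at most $\alpha$.*

*(b) There is a constant $C_\alpha$ such that, if $\operatorname{dist}(\rho,K)\ge\varepsilon$ for some $\varepsilon\in(0,1]$ and*
$$N\ge C_\alpha\min\{HD^2/\varepsilon^4,\ D^3/\varepsilon^2\},$$
*then with probability at least $0.8$ it rejects and $\operatorname{tr}(W\rho)>h_K(W)$.*

Part (a) holds for any choice of $W$ based on the first half, so step 2 may be replaced by a heuristic without affecting validity. Part (b) shows that the procedure also produces a witness, which can be checked on further copies.

## 4 Collective measurements

The direction that maximises $\operatorname{tr}\{W(\rho-\tau)\}/\sqrt{\operatorname{tr}(\sigma W^2)}$ is $W=\mathcal L_\sigma(\rho-\tau)$. This is the counterpart of the inverse-variance weighting in the PCM. To use it, we need a weight $\sigma$ for which $\operatorname{tr}\sigma$ and $\|\rho\|_\sigma$ are both bounded, and a null fit that is accurate in $\|\cdot\|_\sigma$. The following result supplies both.

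**Proposition 3.** *Suppose that the vertices of $K$ are positive definite. Let $\sigma\succeq I/D$, $\lambda>0$ and $N\ge1$. There is a measurement on $N$ copies, with finitely many outcomes $\widehat\rho\in K$, such that for every $\rho\in K$,*
$$\mathbb E_\rho\|\widehat\rho-\rho\|_\sigma^2\le\lambda\|\rho\|_\sigma^2+\frac{3DH}{\lambda N}.$$

A better estimate gives a better weight, which in turn gives a better estimate. Iterating with geometrically increasing batches avoids any logarithmic loss.

To ensure positive definiteness, we replace each copy independently by $I/D$ with probability $1/2$. This gives copies of $\rho^\circ:=(\rho+I/D)/2$, and the null becomes $K^\circ:=(K+I/D)/2$.

**Algorithm 2.** *Input:* copies of $\rho^\circ$, the polytope $K^\circ$ and $\varepsilon\in(0,1]$. Every measurement uses fresh copies.

1. *Form the weight.* Set $\sigma_n:=I/D$. For $j=n,\dots,1$, apply Proposition 3 with weight $\sigma_j$, $\lambda=1/4$ and $\lceil DH2^{-j}\rceil$ copies. Call the output $\widehat\rho_j$ and set $\sigma_{j-1}:=\sigma_j+2^{-j}\widehat\rho_j$. Finally set $\sigma:=\sigma_0$.
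2. *Fit the null.* Apply Proposition 3 with weight $\sigma$, $\lambda=\varepsilon^2/20000$ and $\lceil DH/\lambda^2\rceil$ copies. Call the output $\widehat\tau$.
3. *Compute the statistic.* Let $g$ be the two-copy observable satisfying $\operatorname{tr}\{g(A\otimes B)\}=\langle A-\widehat\tau,B-\widehat\tau\rangle_\sigma$ for all states $A,B$. Take two batches $\mathcal I_1,\mathcal I_2$ of $N_0=\lceil CD/\varepsilon^2\rceil$ copies each, and measure
$$T:=N_0^{-2}\sum_{a\in\mathcal I_1}\sum_{b\in\mathcal I_2}g_{ab}.$$
4. Reject if the outcome exceeds $\varepsilon^2/16$.

Step 3 is the operator version of Algorithm 1. The first batch supplies the weighted residual and the second is tested along it, but the direction is never read out.

**Theorem 4.** *For a sufficiently large universal $C$, Algorithm 2 uses $O(DH/\varepsilon^4)$ copies and tests $\rho\in K$ against $\operatorname{dist}(\rho,K)\ge\varepsilon$ with both error probabilities at most $1/3$.*

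## 5 Lower bounds

We perturb a boundary point of $\mathcal S_n$ by many random stabiliser states. Their coefficients are non-negative under the null, while a constant fraction are negative under the alternative.

Put $m:=n-1$ and $d:=2^m=D/2$. A *random phase state* $\phi$ is the projector onto
$$d^{-1/2}\sum_{x\in\mathbb F_2^m}(-1)^{Q(x)}|x\rangle,$$
where $Q$ is a uniformly random polynomial over $\mathbb F_2$ of degree at most two. It is a stabiliser state, and $\mathbb E\phi=I/d$. We write $\psi:=\phi-I/d$.

For each integer $t\ge2$, Lemma S4 gives two laws $\mu_0,\mu_1$ for a real variable $w$ with equal moments up to order $t$. With $b:=2^{t+1}$, they satisfy
$$-1\le w\le b-2,\quad \mathbb Ew\le1,\quad \mathbb Ew^2\le15,\quad \mu_0(w\ge0)=1,\quad \mu_1(w=-1)\ge e^{-1}.\tag{2}$$

Let $X,Z$ be the Pauli matrices and let $\tau_0:=I/2+(X+Z)/4$. This is the equal mixture of $|0\rangle\langle0|$ and $|+\rangle\langle+|$, and $\tau_0\succeq I/7$. Take independent phase states $\phi_1,\dots,\phi_k$ and independent weights $w_1,\dots,w_k$. For $\eta\in(0,1]$, set
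$$\rho:=(1-\eta)\,\tau_0\otimes\frac Id+\eta\,\frac I2\otimes\Bigl(\frac Id+\frac1{2k}\sum_{i=1}^kw_i\psi_i\Bigr).\tag{3}$$

**Proposition 5.** *There are $c_1,c_2>0$ such that the following holds for all large $n$, all $t\ge2$ and $6d\le k\le c_2d^2/n^2$. If the weights have law $\mu_0$, then $\rho\in\mathcal S_n$ with probability at least $0.95$. If they have law $\mu_1$, then $\operatorname{dist}(\rho,\mathcal S_n)\ge c_1\eta\sqrt{d/k}$ with probability at least $0.95$.*

Write $\mathcal D(\rho)$ for $\rho^{\otimes N}$ in the collective model, and for the law of the outcomes in the other two models. For $h\in\{0,1\}$, let $\Omega_h:=\mathbb E[\mathbf 1\{\rho\succeq0\}\mathcal D(\rho)]$ when the weights have law $\mu_h$.

**Proposition 6.** *There are $c,\eta_0>0$ such that $\|\Omega_0-\Omega_1\|_1\to0$ as $n\to\infty$, uniformly over $6d\le k\le d^2$ and $0<\eta\le\eta_0$, in each of the following cases:*

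*(i) the collective model, with $t=9$ and $N\le cn^2k^2/(D\eta^2)$;*

*(ii) the shadow model, with $t=9$ and $N\le cn^2k^2/\eta^2$;*

*(iii) any adaptive single-copy protocol, with $t=\lceil\sqrt m\rceil$ and $N\le2^{-22t-4}k^2/\eta^2$.*

The two regimes of $R$ arise as follows. As $\varepsilon$ decreases, we first keep $\eta$ constant and take $k\asymp D/\varepsilon^2$. Once $k$ reaches order $D^2/n^2$, we hold it there and decrease $\eta$.

## 6 Conclusion

Learning a direction on one part of the sample and testing it on another gives rate-optimal tests for magic, both from shadow data and with collective measurements. Several questions remain.

**Adaptive single-copy measurements.** We do not know whether adaptivity can improve on Algorithm 1 by more than a constant factor.

**Computation.** Our results concern copies only. Optimising over $\mathcal S_n$ involves $2^{\Theta(n^2)}$ vertices, and Proposition 3 gives no efficient circuit.

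**Finding a witness collectively.** Algorithm 2 reaches a decision without reporting a witness. It would be interesting to know whether producing one requires more copies.

# Supplementary material

## S1 Proofs

### S1.1 Proof of Theorem 1

Theorem 2 gives $N_{\rm ad}\le N_{\rm sh}\lesssim DR$. Theorem 4 gives $N_{\rm coll}\lesssim n^2D/\varepsilon^4$. O'Donnell and Wright (2016) construct a collective estimator with $\mathbb E\|\widehat\rho-\rho\|_2^2\le4D/N$ for every $\rho$. Since $\|\cdot\|_1^2\le D\|\cdot\|_2^2$, rejecting when $\operatorname{dist}(\widehat\rho,\mathcal S_n)>\varepsilon/2$ gives $N_{\rm coll}\lesssim D^2/\varepsilon^2$.

For the lower bounds, first let $n$ exceed a large universal constant. Set
$$k:=\Bigl\lfloor\min\Bigl\{\frac{c_1^2\eta_0^2d}{\varepsilon^2},\frac{c_2d^2}{n^2}\Bigr\}\Bigr\rfloor,\qquad\eta:=\frac{\varepsilon}{c_1}\sqrt{\frac kd}.$$
For small enough $\varepsilon_0$, we have $6d\le k\le d^2$ and $\eta\le\eta_0$. Moreover,
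$$k^2/\eta^2=c_1^2kd/\varepsilon^2\asymp DR/n^2.$$
By Proposition 5, a successful test has acceptance mass at least $0.95\cdot2/3$ under $\Omega_0$, and at most $1/3+0.05$ under $\Omega_1$. Hence $\|\Omega_0-\Omega_1\|_1\ge1/4$, and Proposition 6 gives all three lower bounds.

For bounded $n$, it suffices to show that $N_{\rm coll}\gtrsim\varepsilon^{-2}$. Compare $\tau_0\otimes I/d$ with $\{\tau_0+\varepsilon(X+Z)\}\otimes I/d$. The observable $(I-X-Z)\otimes I$ has norm $1+\sqrt2$, has non-negative mean on $\mathcal S_n$, and has mean $-4\varepsilon$ in the second state. That state is therefore $\varepsilon$-far from $\mathcal S_n$. The two states commute and have relative entropy $O(\varepsilon^2)$, so Pinsker's inequality completes the proof. ∎

### S1.2 Proof of Theorem 2

For a uniformly distributed unit vector $v$, the matrix $\mathbb E(vv^\dagger)^{\otimes j}$ is the sum of the $j!$ permutation operators divided by $D(D+1)\cdots(D+j-1)$. For a shadow outcome $v$, it follows that:

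- the estimator (1) is unbiased;
- $\mathbb E\{(D+1)v^\dagger\theta v\}^j\le(j+1)!$ for every state $\theta$;
- for traceless Hermitian $O$,
$$\mathbb E\{(D+1)v^\dagger Ov\}^2=\frac{D+1}{D+2}\{\operatorname{tr}O^2+2\operatorname{tr}(\rho O^2)\}\le3\|O\|_2^2.$$

Since $\operatorname{tr}\widetilde\rho=1$, we obtain $\operatorname{Var}\operatorname{tr}(O\widetilde\rho)\le3\|O\|_2^2/N$ for all Hermitian $O$.

(a) Given the first half, $T$ has non-positive mean and variance at most one. Apply Chebyshev's inequality.

(b) Put $E:=\widetilde\rho_1-\rho$. Summing the variance bound over an orthonormal basis gives $\mathbb E\|E\|_2^2\le3D^2/N$. By Markov's inequality, Bernstein's inequality and a union bound, with probability at least $0.9$,
$$\|E\|_2^2\le\frac{60D^2}N,\qquad\sup_{\theta\in K\cup\{\rho\}}|\operatorname{tr}(E\theta)|\le C\Bigl(\sqrt{\frac HN}+\frac HN\Bigr).\tag{S1}$$
We work on this event. Let $q:=\|\rho-\widehat\tau\|_2^2\ge\varepsilon^2/D$. The projection property gives $h_K(W)=\operatorname{tr}(W\widehat\tau)$, so
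$$\operatorname{tr}(W\rho)-h_K(W)=q+\operatorname{tr}\{E(\rho-\widehat\tau)\}.$$
The last term has absolute value at most $q/2$. If $N\ge C_\alpha HD^2/\varepsilon^4$, this follows from the second bound in (S1). If $N\ge C_\alpha D^3/\varepsilon^2$, it follows from the first bound and Cauchy–Schwarz. Thus $W$ is a witness.

Also $\|W\|_2\le8D/\sqrt N+\sqrt q$. The conditional mean of $T$ is therefore at least
$$c\min\{Nq/D,\sqrt{Nq}\}\ge c\min\{N\varepsilon^2/D^2,\sqrt{N\varepsilon^2/D}\},$$
which exceeds $\alpha^{-1/2}+3$ for large $C_\alpha$. The test then rejects with conditional probability at least $8/9$. ∎

### S1.3 Proof of Proposition 3

We use two inequalities for positive definite matrices. Klein's inequality is $\operatorname{tr}\{A(\log A-\log G)\}\ge\operatorname{tr}A-\operatorname{tr}G$. The triple-matrix inequality of Lieb (1973) is
$$\operatorname{tr}e^{\log A-\log B+\log C}\le\int_0^\infty\operatorname{tr}\{A(B+uI)^{-1}C(B+uI)^{-1}\}\,du.$$

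*Step 1: choosing the number of copies.* Consider a prior $(\pi_a)$ on finitely many states $\rho_a=\sum_xp_a(x)\theta_x$ in $K$. For $0\le r\le N$, define
$$S_r(x):=\sum_a\pi_ap_a(x)\rho_a^{\otimes r},\qquad S_r:=\sum_xS_r(x),$$
$$J_r:=\sum_x\operatorname{tr}\bigl[S_r(x)\{\log S_r(x)-\log S_r\}\bigr].$$
We omit any $x$ of total weight zero, so all these matrices are positive definite. We have $J_0\ge-\log M$. We also have $J_N\le0$, because $S_N(x)\preceq S_N$ and the logarithm is operator monotone. Hence some $r<N$ satisfies $J_{r+1}-J_r\le H/N$.

*Step 2: the measurement.* On $r$ copies, use the effects
$$\Pi_a:=\pi_a\int_0^\infty(S_r+uI)^{-1}\rho_a^{\otimes r}(S_r+uI)^{-1}\,du,$$
which sum to $I$. Output $\widehat\rho=\rho_a$ on outcome $a$. The joint law $\pi_a\operatorname{tr}(\rho_a^{\otimes r}\Pi_{a'})$ of the true and reported indices is symmetric. Therefore
$$\mathbb E\|\widehat\rho-\rho\|_\sigma^2=2\,\mathbb E\|\rho\|_\sigma^2-2\,\mathbb E\langle\rho,\widehat\rho\rangle_\sigma.\tag{S2}$$

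*Step 3: the Bayes risk.* Put $\gamma:=\lambda/D$ and $T_x:=I+\gamma\mathcal L_\sigma(\theta_x)$. By Lemma S1(c) and the inequality $\log(1+y)\ge y-y^2/2$ for $y\ge0$,
$$\log T_x\succeq\gamma(1-\lambda/2)\mathcal L_\sigma(\theta_x).$$
Define
$$G_x:=\exp\{\log S_{r+1}-\log(S_r\otimes I)+\log(S_r(x)\otimes T_x)\}.$$
Lieb's inequality gives
$$\sum_x\operatorname{tr}G_x\le\sum_{a,a',x}\pi_a\operatorname{tr}(\rho_a^{\otimes r}\Pi_{a'})\,p_{a'}(x)\operatorname{tr}(\rho_aT_x)=1+\gamma\,\mathbb E\langle\rho,\widehat\rho\rangle_\sigma.$$
Apply Klein's inequality to $S_{r+1}(x)$ and $G_x$, and sum over $x$. This yields
$$J_{r+1}-J_r-\sum_{a,x}\pi_ap_a(x)\operatorname{tr}(\rho_a\log T_x)\ge-\gamma\,\mathbb E\langle\rho,\widehat\rho\rangle_\sigma.$$
Consequently,
$$(1-\lambda/2)\,\mathbb E\|\rho\|_\sigma^2-\mathbb E\langle\rho,\widehat\rho\rangle_\sigma\le\frac{DH}{\lambda N}.$$
Together with (S2), this gives
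$$\mathbb E\bigl[\|\widehat\rho-\rho\|_\sigma^2-\lambda\|\rho\|_\sigma^2\bigr]\le\frac{2DH}{\lambda N}.\tag{S3}$$

*Step 4: removing the prior.* Fix a finite net $K_0\subset K$. The left side of (S3) is bilinear in the prior on $K_0$ and the $N$-copy measurement with outcomes in $K_0$. Both range over compact convex sets. By the minimax theorem, a single measurement satisfies (S3) at every fixed $\rho\in K_0$.

As a function of $\rho$, this risk is Lipschitz in trace norm with a constant depending only on $N,D,\lambda$. Indeed, $\|\rho^{\otimes N}-\rho'^{\otimes N}\|_1\le N\|\rho-\rho'\|_1$ and $\|A\|_\sigma^2\le D\|A\|_2^2$. A fine enough net therefore gives the bound on all of $K$, with $3$ in place of $2$. ∎

### S1.4 Proof of Theorem 4

Step 1 uses at most $DH+n$ copies, so the total is $O(DH/\varepsilon^4)$. For every input, $\sigma\succeq I/D$, $\operatorname{tr}\sigma\le2$ and $\widehat\tau\in K^\circ$. Put $q:=\|\rho^\circ-\widehat\tau\|_\sigma^2$.

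Under the alternative, $\|\rho^\circ-\widehat\tau\|_1\ge\varepsilon/2$. Lemma S1(a) then gives $q\ge\varepsilon^2/8$.

Under the null, let $Q_j:=\mathbb E\|\rho^\circ\|_{\sigma_j}^2$, so that $Q_n\le2^n$. By Lemma S1(b),
$$\|\rho^\circ\|_{\sigma_{j-1}}^2\le\|\rho^\circ-\widehat\rho_j\|_{\sigma_j}^2+\|\widehat\rho_j\|_{2^{-j}\widehat\rho_j}^2=\|\rho^\circ-\widehat\rho_j\|_{\sigma_j}^2+2^j.$$
Applying Proposition 3 conditionally on $\sigma_j$ gives $Q_{j-1}\le Q_j/4+13\cdot2^j$. By downward induction, $Q_j\le52\cdot2^j$. With the value of $\lambda$ in step 2, we obtain $\mathbb Eq\le52\lambda+3\lambda$. Hence $q\le\varepsilon^2/32$ with probability at least $0.9$.

Now condition on $\sigma$ and $\widehat\tau$. In an eigenbasis of $\sigma$, with eigenvalues $s_i$,
$$g=\sum_{i,j}\frac2{s_i+s_j}|i\rangle\langle j|\otimes|j\rangle\langle i|-\mathcal L_\sigma(\widehat\tau)\otimes I-I\otimes\mathcal L_\sigma(\widehat\tau)+\|\widehat\tau\|_\sigma^2I.$$
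Each of the four terms has operator norm at most $D$.

The observable $T$ has mean $q$. In its variance, disjoint pairs contribute zero and identical pairs contribute at most $16D^2$. Two pairs sharing exactly one copy contribute the variance of $\mathcal L_\sigma(\rho^\circ-\widehat\tau)$ in the state $\rho^\circ$, as is seen by tracing out the two unshared copies. By Lemma S1(c), this variance is at most $Dq$. Thus
$$\operatorname{Var}T\le\frac{2Dq}{N_0}+\frac{16D^2}{N_0^2}.$$
For large $C$, Chebyshev's inequality bounds the conditional error probability by $0.1$, both when $q\le\varepsilon^2/32$ and when $q\ge\varepsilon^2/8$. ∎

### S1.5 Proof of Proposition 5

Under $\mu_0$, the matrix (3) is a convex combination of stabiliser states whenever $\sum_iw_i\le2k$. By (2) and Chebyshev's inequality, this fails with probability at most $15/k$.

Under $\mu_1$, let $\mathcal J:=\{i:w_i=-1\}$. With probability tending to one, $|\mathcal J|\ge k/3\ge2d$. On this event, define
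$$\Delta:=\frac1{|\mathcal J|}\sum_{i\in\mathcal J}\psi_i,\qquad W_0:=I-X-Z,\qquad W:=W_0\otimes\Bigl(\Delta+\frac sdI\Bigr),$$
where $s:=C_1n/\sqrt k$ and $C_1$ is a large constant.

*Step 1: $W$ has non-negative mean on $\mathcal S_n$.* Fix a pure $n$-qubit stabiliser state $\theta$. Write $\theta'$ and $\theta''$ for its marginals on the first qubit and on the remaining qubits. Let $\zeta_i:=\operatorname{tr}\{(W_0\otimes\phi_i)\theta\}$.

Projecting the last $m$ qubits of $\theta$ onto the stabiliser state $\phi_i$ leaves a non-negative multiple of a one-qubit stabiliser state. Since $W_0$ has non-negative mean in all six such states, $\zeta_i\ge0$.

The marginal $\theta'$ is either pure or equal to $I/2$. In the first case, $\zeta_i=\operatorname{tr}(W_0\theta')\operatorname{tr}(\phi_i\theta'')$. In the second, $\mathbb E\zeta_i=1/d$ and $\zeta_i\le3\operatorname{tr}(\phi_i\theta'')$. In both cases Lemma S2 gives $\mathbb E\zeta_i^2\le C(\mathbb E\zeta_i)^2$. Now
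$$\operatorname{tr}(W\theta)=\frac1{|\mathcal J|}\sum_{i\in\mathcal J}\zeta_i-(1-s)\mathbb E\zeta_1.$$
Condition on the weights. A Chernoff bound, using $e^{-y}\le1-y+y^2/2$ for $y\ge0$, shows that this quantity is negative with probability at most $e^{-cks^2}$. There are $e^{O(n^2)}$ choices of $\theta$. For large $C_1$, with probability at least $0.99$, we therefore have $\operatorname{tr}(W\tau)\ge0$ for all $\tau\in\mathcal S_n$.

*Step 2: $W$ has negative mean in $\rho$.* We have $\operatorname{tr}(W_0\tau_0)=0$, $\operatorname{tr}(W_0I/2)=1$ and $\operatorname{tr}\psi_i^2=1-1/d$. Hence
$$\frac{\operatorname{tr}(W\rho)}\eta=\frac sd-\frac{1-1/d}{2k}+\frac U{2k|\mathcal J|},\qquad U:=\sum_{i\in\mathcal J}\sum_{j\ne i}w_j\operatorname{tr}(\psi_i\psi_j).$$
The variables $\operatorname{tr}(\psi_i\psi_j)$, indexed by unordered pairs, are centred and uncorrelated. They have variance $O(d^{-2})$ by Lemma S2, and they are independent of the weights. Their coefficients in $U$ have absolute value at most $|w_i|+|w_j|$. Thus $\mathbb EU^2\lesssim k^2/d^2$, and with probability at least $0.99$ the last term above is $O(1/(kd))$.

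For small $c_2$, we have $s/d\le1/(8k)$. It follows that $\operatorname{tr}(W\rho)\le-\eta/(4k)$ for large $n$.

*Step 3: the distance.* By Lemma S3(a), with conditional probability at least $1-1/d$,
$$\|W\|_{\rm op}\le3(\|\Delta\|_{\rm op}+s/d)\lesssim(kd)^{-1/2}.$$
For large $n$, all the above events hold together with probability at least $0.95$. Then, for every $\tau\in\mathcal S_n$,
$$\|\rho-\tau\|_1\ge\frac{\operatorname{tr}\{W(\tau-\rho)\}}{\|W\|_{\rm op}}\gtrsim\eta\sqrt{d/k}.\qquad∎$$

### S1.6 Proof of Proposition 6

*Step 1: reduction to one weight.* Change the laws of the weights from $\mu_0$ to $\mu_1$ one at a time. At the $i$th change, write
$$\rho=\sigma+w_iB,\qquad B:=\frac\eta{2k}\,\frac I2\otimes\psi_i.$$
Here $\operatorname{tr}\sigma=1$, $\operatorname{tr}B=0$, and $\sigma$ is independent of $(w_i,\phi_i)$.

Suppose that $\sum_{j\ne i}w_j\le2k$ and $\sum_j\phi_j\preceq C(k/d)I$. Since $w_j\ge-1$,
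$$\sigma\succeq\Bigl(\frac{1-\eta}7-\frac{C\eta}4\Bigr)\frac Id\succeq\frac I{4D},$$
provided that $\eta_0$ is small. By Hoeffding's inequality and Lemma S3(b), the event $\{\sigma\succeq I/(4D)\}$ thus fails with probability at most $e^{-2k/b^2}+d^{-3}=o(d^{-2})$.

For large $n$ we have $b\le d$, so $wB\succeq-I/(4k)$ for every possible weight $w$. On the preceding event, $\sigma+wB$ is therefore a state.

Let $\nu:=\mu_1-\mu_0$. Since there are $k\le d^2$ changes, it suffices to show that
$$\delta:=\Bigl\|\int\mathbb E_\phi\,\mathcal D(\sigma+wB)\,\nu(dw)\Bigr\|_1=o(d^{-2}),\tag{S4}$$
uniformly over fixed states $\sigma\succeq I/(4D)$. The moments $\nu_j:=\int w^j\,\nu(dw)$ vanish for $j\le t$ and satisfy $|\nu_j|\le2b^j$.

*Step 2: cases (i) and (ii).* Define, respectively,
$$\Gamma(B,B'):=\operatorname{tr}(B\sigma^{-1}B'),\qquad\Gamma(B,B'):=D\int\frac{(v^\dagger Bv)(v^\dagger B'v)}{v^\dagger\sigma v}\,dv.$$
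Both extend to positive sesquilinear forms on the traceless matrices. They are bounded by $\kappa\|\cdot\|_2^2$, with $\kappa=4D$ and $\kappa=4$ respectively. The second bound uses $\int|v^\dagger Bv|^2\,dv=\|B\|_2^2/\{D(D+1)\}$.

For a positive definite state $\Sigma$ and Hermitian $A$, Hölder's inequality gives $\|A\|_1^2\le\operatorname{tr}(A\Sigma^{-1}A)$. Apply this, or its classical counterpart, with $\Sigma=\mathcal D(\sigma)$. Writing $B'$ for an independent copy of $B$, we obtain
$$\delta^2\le\iint\mathbb E\{1+ww'\Gamma(B,B')\}^N\,\nu(dw)\nu(dw')=\sum_{j>t}\binom Nj\nu_j^2\,\mathbb E\,\Gamma(B,B')^j.$$
The map $\phi\mapsto\psi$ is the orthogonal projection onto traceless matrices. Hence
$$\mathbb E\,\Gamma(B,B')^j=\Gamma^{\otimes j}(\mathbb EB^{\otimes j},\mathbb EB^{\otimes j})\le\Bigl(\frac{\kappa\eta^2}{8k^2}\Bigr)^jF_j,$$
where $F_j:=\|\mathbb E\phi^{\otimes j}\|_2^2=\mathbb E\{\operatorname{tr}(\phi\phi')\}^j$.

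By Lemma S2, $F_j\le2^{2j^2}d^{-j}\le d^{-j/2}$ for $j\le m/4$. The sequence $F_j$ is non-increasing, so $F_j\le2^{-m^2/10}$ for $j>m/4$ once $m\ge20$.

Put $u:=N\kappa b^2\eta^2/(8k^2)$. For small $c$, the hypotheses give $u\le m^2/20$. As $t=9$,
$$\delta^2\le4\sum_{j\ge10}\frac{u^jF_j}{j!}\le4\sum_{j\ge10}\Bigl(\frac u{\sqrt d}\Bigr)^j+4e^u2^{-m^2/10}=O(m^{20}d^{-5}).$$
This proves (S4).

*Step 3: case (iii).* Generate the transcript from the state $\sigma$, independently of $\phi$. Expectations below refer to this joint law, and the filtration includes $\phi$ from the start.

Let $E_l$ be the effect of the $l$th observed outcome, normalised to have trace one. The likelihood ratio for $\sigma+wB$ is
$$L(w)=\prod_{l=1}^N(1+wY_l),\qquad Y_l:=\frac{\operatorname{tr}(E_lB)}{\operatorname{tr}(E_l\sigma)}.$$
Since $\operatorname{tr}B=0$, the $Y_l$ are martingale differences. Let $V_l$ be their conditional variances and put $V:=\sum_lV_l$.

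If $\omega_l$ is the marginal of $E_l$ on the last $m$ qubits, then $|Y_l|\le(2\eta/k)\,|d\operatorname{tr}(\omega_l\phi)-1|$. The state $\omega_l$ is independent of $\phi$. Jensen's inequality and Lemma S2 therefore give
$$\mathbb EV^t\le N^t\max_l\mathbb EY_l^{2t}\le(4N\eta^2/k^2)^t\,2^{8t^2+1}.$$
Set $a:=2^{-8t-2}$. By the bound on $N$ and Markov's inequality,
$$\mathbb P(V>a)\le2\cdot2^{-6t^2}\le2d^{-6}.$$

Let $\chi_l:=\mathbf 1\{V_1+\dots+V_l\le a\}$, which is predictable. For $z\in\mathbb C$, define
$$\widetilde L(z):=\prod_{l=1}^N(1+z\chi_lY_l)=\sum_je_jz^j.$$
The conditional mean of $|1+z\chi_lY_l|^2$ is $1+|z|^2\chi_lV_l$. The partial products of $|1+z\chi_lY_l|^2e^{-|z|^2\chi_lV_l}$ thus form a supermartingale. Since $\sum_l\chi_lV_l\le a$, we get $\mathbb E|\widetilde L(z)|^2\le e^{a|z|^2}$. Parseval's identity on the circle $|z|=a^{-1/2}$ now gives $\mathbb Ee_j^2\le3a^j$. As $b\sqrt a=2^{-3t}$,
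$$\mathbb E\Bigl|\int\widetilde L(w)\,\nu(dw)\Bigr|\le2\sqrt3\sum_{j>t}2^{-3tj}\lesssim d^{-3}.$$

For each possible weight $w$, both $L(w)$ and $\widetilde L(w)$ are non-negative with mean one, and they agree on $\{V\le a\}$. Hence
$$\mathbb E|L(w)-\widetilde L(w)|\le2\,\mathbb E\bigl[\widetilde L(w)\mathbf 1\{V>a\}\bigr]\le2\{e^{ab^2}\,\mathbb P(V>a)\}^{1/2}\lesssim d^{-3}.$$
The last two displays give $\delta\lesssim d^{-3}$, which proves (S4). ∎

## S2 Auxiliary lemmas

**Lemma S1.** *Let $\sigma,\sigma'$ be positive definite and let $A,A'$ be Hermitian.*

*(a) $\|A\|_1^2\le\operatorname{tr}(\sigma)\|A\|_\sigma^2$.*

*(b) $\|A+A'\|_{\sigma+\sigma'}^2\le\|A\|_\sigma^2+\|A'\|_{\sigma'}^2$.*

*(c) If $\sigma\succeq I/D$, then $0\preceq\mathcal L_\sigma(\theta)\preceq DI$ for every state $\theta$. Moreover, $\|\mathcal L_\sigma(A)\|_2^2\le D\|A\|_\sigma^2\le D^2\|A\|_2^2$.*

*Proof.* In an eigenbasis of $\sigma$, the map $\mathcal L_\sigma$ multiplies the $(i,j)$ entry by $2/(s_i+s_j)$. Completing the square gives
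$$\|A\|_\sigma^2=\max_{W=W^\dagger}\{2\operatorname{tr}(WA)-\operatorname{tr}(\sigma W^2)\}.$$
This implies (b). Taking $W$ proportional to the sign of $A$ gives (a).

For (c), the integral formula shows that $\mathcal L_\sigma$ preserves positivity. Also $\mathcal L_\sigma(\sigma)=I$ and $\theta\preceq D\sigma$, which gives the first claim. The second follows from $2/(s_i+s_j)\le D$. ∎

**Lemma S2.** *For a random phase state $\phi$, any state $\omega$ on $\mathbb C^d$ and any integer $q\ge1$, we have $\mathbb E\{d\operatorname{tr}(\omega\phi)\}^q\le2^{2q^2}$.*

*Proof.* By convexity, we may take $\omega=vv^\dagger$. The expectation is then $\mathbb E|\sum_xv(x)(-1)^{Q(x)}|^{2q}$.

Expand the power, and regard a tuple $(x_1,\dots,x_{2q})$ as the columns of a binary $m\times2q$ matrix. Its term has zero mean unless the rows are orthogonal to one another and to themselves. In that case the rows span a self-orthogonal binary code of even length, which is contained in a self-dual code $\mathcal C$. Counting generator matrices shows that there are at most $2^{2q^2}$ choices of $\mathcal C$.

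Fix $\mathcal C$ and an information set $\mathcal A$ for it. The complement of $\mathcal A$ is an information set for $\mathcal C^\perp=\mathcal C$. On the tuples whose rows lie in $\mathcal C$, restriction to $\mathcal A$ and restriction to its complement are therefore both bijections onto $(\mathbb F_2^m)^q$. By Cauchy–Schwarz, the sum of $\prod_l|v(x_l)|$ over these tuples is at most $\|v\|^{2q}=1$. Summing over $\mathcal C$ proves the claim. ∎

**Lemma S3.** *Let $\phi_1,\dots,\phi_r$ be independent random phase states, with $r\ge2d$.*

*(a) With probability at least $1-1/d$, we have $\|r^{-1}\sum_i\psi_i\|_{\rm op}\le C/\sqrt{rd}$.*

*(b) With probability at least $1-d^{-3}$, we have $\|\sum_i\phi_i\|_{\rm op}\le Cr/d$.*

*Proof.* We use the following result of Tikhomirov (2018, Corollary 2 of the arXiv version). Let $\xi_1,\dots,\xi_r$ be independent copies of a centred isotropic vector in $\mathbb R^d$, with $r\ge2d$. Suppose that its unit-direction marginals have $p$th absolute moment at most $\beta$, for some $p>4$. Then, with probability at least $1-1/d$,
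$$\Bigl\|\frac1r\sum_i\xi_i\xi_i^\top-I\Bigr\|_{\rm op}\le C(p,\beta)\Bigl(\frac{\max_i\|\xi_i\|^2}r+\sqrt{\frac dr}\Bigr).$$
The vector $\xi=((-1)^{Q(x)})_x$ is centred and isotropic, and $\|\xi\|^2=d$. Lemma S2 allows $p=6$ and $\beta=2^{18}$. Since $\phi=\xi\xi^\top/d$, part (a) follows.

By (a), there is $y\asymp r/d$ such that $\mathbb P(\|\sum_i\phi_i\|_{\rm op}>y)\le1/d$. Split the sequence into consecutive blocks, closing each block as soon as the norm of its sum exceeds $y$. A closed block has norm at most $y+1$, so a total norm above $3(y+1)$ requires at least three closed blocks. The summands are independent and positive semidefinite. Given the past, each new block therefore closes with probability at most $1/d$. This proves (b). ∎

**Lemma S4.** *For each integer $t\ge2$, there are laws $\mu_0,\mu_1$ that satisfy (2) and have equal moments up to order $t$.*

*Proof.* Let $G$ be a sum of independent Bernoulli variables with means $1/(1+2^j)$, for $j=0,\dots,t$. Put $w:=2^G-2$. Let $\mu_0$ and $\mu_1$ be the laws of $w$ given that $G$ is odd and even, respectively. For $0\le i\le t$,
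$$\mathbb E[(-1)^G2^{iG}]=\prod_{j=0}^t\frac{2^j-2^i}{1+2^j}=0.$$
Thus both parities have probability $1/2$, and the two conditional moments of each order up to $t$ equal the unconditional one.

Telescoping the corresponding products gives $\mathbb E2^G\le3$ and $\mathbb E4^G\le15$. Hence $\mathbb Ew\le1$, and $\mathbb Ew^2\le15$ because $|w|\le2^G$. The support conditions follow from $0\le G\le t+1$. Finally,
$$\mu_1(w=-1)=2\,\mathbb P(G=0)=\prod_{j=1}^t(1+2^{-j})^{-1}\ge e^{-1}.\qquad∎$$
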